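# Rank-independent heat kernel inequalities on nilpotent groups, and a hypoelliptic Cameron–Martin theorem in every step

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any sub-Laplacian on a nilpotent Lie group, we prove the H.-Q. Li gradient bound, the logarithmic Sobolev inequality, its reverse form and Wang's Harnack inequality, with constants depending only on the dimension of the commutator subgroup. The constants do not depend on the number of generators or on the structure constants. We deduce a logarithmic Sobolev inequality and a quantitative Cameron–Martin theorem for hypoelliptic heat kernel measures on infinite-dimensional nilpotent groups of arbitrary step with finite-dimensional commutator.

## 1. Introduction

Let $G$ be a connected nilpotent Lie group with identity $o$. Let $X_1,\dots,X_d$ be left-invariant vector fields generating its Lie algebra $\mathfrak g$, and let $\rho$ be their control distance. Let $g_t$ solve $dg=\sum X_i(g)\circ dB^i$ with $g_0=o$, and let $\mu_t$ be its law. Put
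$$P_tf(x)=\mathbb Ef(xg_t),\qquad |\nabla f|^2=\sum_i(X_if)^2 .$$
Let $\mathcal A$ be the class of bounded smooth $f$ with $|\nabla f|$ bounded.

**Theorem A.** *For every $N$ there is $C=C(N)$ with the following property. If $\dim[\mathfrak g,\mathfrak g]\le N$, then for $t>0$ and $f\in\mathcal A$,*
$$|\nabla P_tf|\le C\,P_t|\nabla f|,\tag{A1}$$
$$\operatorname{Ent}_{\mu_t}(f^2)\le Ct\,\mu_t(|\nabla f|^2).\tag{A2}$$
*Moreover, for bounded Borel $f\ge0$, $r>1$ and $x,y\in G$,*
$$t|\nabla P_tf|^2\le C\,P_tf\,\big(P_t(f\log f)-P_tf\log P_tf\big),\tag{A3}$$
$$(P_tf(x))^r\le P_t(f^r)(y)\exp\frac{Cr\rho(x,y)^2}{(r-1)t}.\tag{A4}$$

The dependence on $N$ cannot be removed, even in step two (Section 9).

Now let $(W,H,\gamma)$ be an abstract Wiener space and $\mathfrak v$ a vector space of dimension $N$. Give $W\oplus\mathfrak v$ a continuous nilpotent Lie bracket with values in $\mathfrak v$. With the Baker–Campbell–Hausdorff product it becomes a group $G$, a semi-infinite group as in [M]. Assume Hörmander's condition: iterated brackets of elements of $H$ span $\mathfrak v$.

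Let $\nu_t$ be the law at time $t$ of the solution of $dg=g\circ dB$, $g_0=o$, where $B$ is Brownian motion in $W$ only. Gradients are taken along $H$. Let $\rho(h)$ be the infimum of the $L^2([0,1];H)$ norms of controls steering $o$ to $h$.

**Theorem B.** *With $C=C(N)$, the following hold for all $t>0$.*

*(a) If $h\in H\oplus\mathfrak v$, then $\rho(h)<\infty$, and the left and right translates of $\nu_t$ by $h$ are equivalent to $\nu_t$. Their densities $J_h$ satisfy*
$$\|J_h\|_{L^r(\nu_t)}\le \exp\big(C(r-1)\rho(h)^2/t\big),\qquad 1<r<\infty .$$
*For all other $h$, the translates are singular to $\nu_t$.*

*(b) The measure $\nu_t$ is equivalent to $\operatorname{Law}(B_t)\otimes\operatorname{Leb}_{\mathfrak v}$.*

*(c) Inequalities (A1) and (A2) hold on $G$ for bounded smooth functions with bounded Fréchet derivative.*

### Previous results and what is new

*A fixed finite-dimensional group.* Li [L] proved (A1) on the Heisenberg group; see also [BBBC]. It was extended to H-type groups [E] and to further step-two groups [MZ]. Baudoin and Yang [BY] recently proved (A1)–(A4) on all groups of polynomial growth. On Carnot groups their constant depends on the homogeneous dimension, which is at least $d$, so it gives no infinite-dimensional limit. Theorem A removes the dependence on $d$.

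*Constants independent of $d$.* Gordina and Luo [GL] proved (A2) uniformly on Heisenberg groups with one-dimensional centre, including in infinite dimensions. Tensorization and projection also give uniform gradient bounds for suitable quotients of products [Z, BGS]. To my knowledge, (A1) and (A2) with constants independent of $d$, and Theorem B(c), were open already for general step-two groups.

*Quasi-invariance.* The elliptic case, in which $\mathfrak v$ carries its own noise, is treated in [DG, M, DM]. In the hypoelliptic case, Baudoin, Gordina and Melcher [BGM] proved (A3), (A4) and B(a) in step two, with constants involving the structure constants. Driver, Eldredge and Melcher [DEM] proved B(b) and smoothness, also in step two. Absolute continuity in higher step is stated as unknown in the introduction of [EGLL], and B(b) answers this. Melcher and Phillips have announced related work [MP], which I have not been able to compare with B(a) and B(b).

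### Method

The starting point is the argument of Dobbs and Melcher [DM, Theorem 3.3], which builds on [DG]. They translate the driving noise, observe that the defect is central, freeze the noise that produced the defect, and absorb it by a second translation.

Here the centre has no noise of its own, but a conditioned Lévy area supplies it (Lemma 2). We use this to absorb the defects created by inserting or deleting time in a bounded number of Brownian coordinates, while the others are left unchanged. These operations replace the estimates on $\partial_t\log p_t$ in [BY]. They lead to Gaussian isoperimetry, from which we deduce (A1), in the spirit of [BBBC]. No result of [BY] is used.

Throughout, $c,C>0$ depend only on $N$ and on any displayed subscripts.

## 2. Preliminaries

### 2.1 Reduction to Carnot groups

Let $V_j\subset\mathfrak g$ be the span of the brackets of length $j$ in the $X_i$. Then $V_{N+2}=0$. The external direct sum $\mathbb R^d\oplus V_2\oplus\dots\oplus V_{N+1}$, with the induced graded bracket, is a stratified Lie algebra. Its commutator has dimension at most $N^2$, and it maps homomorphically onto $\mathfrak g$.

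Pullback of functions commutes with $P_t$ and $\nabla$, and horizontal paths lift. After changing $N$, we may therefore assume that $G$ is a Carnot group, which we may take to be nonabelian. Thus $\mathfrak g=H\oplus\mathfrak v$, where $H=\mathbb R^d$ and $\mathfrak v=[\mathfrak g,\mathfrak g]$.

The density $p$ of $\mu:=\mu_1$ is a positive Schwartz function with $p(x^{-1})=p(x)$. We use left translations and dilations freely. For $x\in G$, let $\bar x$ be the $H$-component of $\log x$.

### 2.2 A splitting

Let $\mathfrak c=\{X\in H:[X,\mathfrak v]=0\}$ and $\mathfrak z=[\mathfrak c,\mathfrak c]$. By the Jacobi identity, $\mathfrak z$ is central.

Choose orthonormal pairs $(U_l,U_l')$ in $\mathfrak c$, for $1\le l\le\dim\mathfrak z$, that maximize the absolute determinant of the vectors $Z_l=[U_l,U'_l]$. These vectors form a basis of $\mathfrak z$. Let $\|\cdot\|$ be the $\ell^1$ norm in this basis.

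**Lemma 1.** *There is an orthogonal splitting $H=H_0\oplus H_1$ such that $\dim H_0\le N^3+N^2+2N$, all $U_l,U'_l$ lie in $H_0$, $[H_1,\mathfrak v]=0$, and*
$$[X,Y]\in\mathfrak z,\qquad\|[X,Y]\|\le N|X||Y|\qquad(X\in H_1,\ Y\in H).$$

*Proof.* By maximality and Cramer's rule, the bracket of any orthonormal pair in $\mathfrak c$ has coordinates in $[-1,1]$. So the displayed bound holds for $X,Y\in\mathfrak c$.

Let $H_1$ consist of those $X\in\mathfrak c$ that commute with $\mathfrak c^\perp$ and are orthogonal to all $U_l,U_l'$. Since $\dim\mathfrak c^\perp\le N^2$, its codimension is as claimed. For $X\in H_1$, the bracket $[X,Y]$ depends only on the projection of $Y$ to $\mathfrak c$. ∎

Let $F$ be the free nilpotent group of step $N+1$ on $H_0$. Denote its Lie algebra by $\mathfrak f$, its homogeneous dimension by $Q$, its heat kernel by $q_t$, and the distance of $k\in F$ from the identity by $|k|$. For given $N$ there are only finitely many such groups. We suppress the homomorphism $F\to G$ in the notation.

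We use the classical Gaussian bounds ([V], [VSC]; collected in [LMZ, §1]). For $0<\varepsilon<1$ and any word $X^I$ in $j\ge0$ unit horizontal fields,
$$q_t(k)\ge c_\varepsilon t^{-Q/2}e^{-(1+\varepsilon)|k|^2/2t},\qquad |X^Iq_t(k)|\le C_{\varepsilon,j}t^{-(Q+j)/2}e^{-(1-\varepsilon)|k|^2/2t}.\tag{1}$$

Write $B=B^0+B^1$ according to Lemma 1. Let $k(t)\in F$ and $y(t)\in\exp(H_1\oplus\mathfrak z)$ be the Brownian motions driven by $B^0$ and $B^1$. Put
$$P^0_t\phi(x)=\mathbb E\phi(xk(t)),\qquad P^1_t\phi(x)=\mathbb E\phi(xy(t)).$$
By (1) and the symmetry of $q_t$, for words in $H_0$ we have
$$q_s\le Cq_{2t}\quad(t\le s\le 3t/2),\qquad |X^IP_t^0\phi|\le C_jt^{-j/2}P^0_{2t}|\phi|.\tag{2}$$

For $y\in\exp(H_1\oplus\mathfrak z)$, put $|y|_*=\sup\{\|[\bar y,X]\|:X\in H_0,\ |X|\le1\}$. For $k\in F$,
$$yk=ky\,e^{[\bar y,\bar k]},\qquad\|[\bar y,\bar k]\|\le|k|\,|y|_*.\tag{3}$$
The process $h=g\,y^{-1}$ solves $dh=h\circ\operatorname{Ad}_ydB^0$. Hence
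$$g_t=k(t)y(t)e^{S(t)},\qquad S(t)=\int_0^t[B^1_s,dB_s^0].\tag{4}$$

By Lemma 1, $|y(t)|_*$ and $S(t)$ involve only a bounded number of scalar Brownian motions, each of bounded variance. Together with (1), this gives
$$\mathbb E\exp\big(c(|k(t)|^2+|y(t)|_*^2+\|S(t)\|)/t\big)\le C.\tag{5}$$

### 2.3 Blocks

For an integer $n\ge1$, put $\tau=1/n$. Let $(k_i,y_i,S_i)$ be the copy of $(k(\tau),y(\tau),S(\tau))$ built from the increments of $B$ on $[(i-1)\tau,i\tau]$. Let $(k_0,y_0,S_0)$ be a further independent copy. Set
$$\xi=k_1y_1\cdots k_ny_n,\qquad m=\operatorname{Law}(\xi),\qquad T=P^0_\tau P^1_\tau .$$
Then $g_1=\xi e^{S_1+\dots+S_n}$ and $T^n\phi(x)=\mathbb E\phi(x\xi)$. By (5) and the exponential Markov inequality, for each $K\ge1$,
$$\mathbb P\Big(\sum_{i=0}^n\big(|k_i|^2+|y_i|_*^2+\|S_i\|\big)>C_K\Big)\le e^{-Kn}.\tag{6}$$

## 3. Absorbing central translations

**Lemma 2.** *There is $\kappa_0=\kappa_0(N)$ such that, for $\nu=\mu$ or $\nu=m$, Borel $\phi\ge0$ and $Z\in\mathfrak z$,*
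$$\int\phi(xe^Z)\,d\nu(x)\le e^{\kappa_0\|Z\|}\nu(\phi).$$

*Proof.* Freeze $B^1$. Both $g_1$ and $\xi$ have the form $h_1y(1)$, where
$$h_t=k(t)\exp\int_0^tb_s\,dB_s^0$$
and $b_s:H_0\to\mathfrak z$ is deterministic. For $g_1$ take $b_s=[B^1_s,\cdot\,]$, and for $\xi$ take $b_s=[B^1_{\tau\lfloor s/\tau\rfloor},\cdot\,]$. It suffices to treat $Z\in\mathbb RZ_l$.

Write $U=U_l$ and $U'=U'_l$. Let $\omega,\omega'$ be the components of $B^0$ along them, and freeze all other components. Let $h'$ be the process obtained from $h$ by setting $\omega=\omega'=0$. Then $h=\eta h'$, where
$$d\eta=\eta\circ\big(U(t)\,d\omega+U'(t)\,d\omega'\big),\qquad U(t)=\operatorname{Ad}_{h'_t}U+b_tU,$$
and $U'(t)$ is defined likewise.

The centralizer of $\mathfrak v$ is an ideal, so $U(t)$ and $U'(t)$ commute with $\mathfrak v$. They equal $U$ and $U'$ modulo $\mathfrak v$. Hence $[U(s),U'(t)]=Z_l$ and $[U(s),U(t)]=[U'(s),U'(t)]=0$. It follows that
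$$\eta_1=\exp\Big(\int_0^1U(t)\,d\omega+\int_0^1U'(t)\,d\omega'\Big)\,e^{\mathcal LZ_l},\qquad \mathcal L=\tfrac12\int_0^1(\omega\,d\omega'-\omega'\,d\omega).$$
The first factor depends only on Wiener integrals of functions in a subspace $E\subset L^2[0,1]$ of dimension at most $2N+1$.

The area $\mathcal L$ is the Gaussian bilinear form of the injective Hilbert–Schmidt operator $J$ with kernel $\frac12\operatorname{sgn}(t-s)$. The compression of $J$ to $E^\perp$ differs from $J$ by an operator of rank at most $4N+2$. Its two largest singular values $\sigma_1,\sigma_2$ are therefore at least $\sigma>0$, the $(4N+4)$-th singular value of $J$.

Let $\zeta_j,\zeta_j'$ ($j=1,2$) be the Wiener integrals of the corresponding singular vectors against $\omega$ and $\omega'$. Freeze all Gaussian coordinates except these four. The first factor of $\eta_1$ is now constant, and
$$\mathcal L=\sum_{j=1}^2\sigma_j(\zeta_j+a_j)(\zeta'_j+a'_j)+\text{const}$$
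for some constants $a_j,a_j'$.

Each summand is $\sigma_j/2$ times a difference of independent noncentral $\chi_1^2$ variables. Such a variable is, in law, a central $\chi^2_1$ plus an independent compound Poisson variable. Thus $\mathcal L$ is conditionally infinitely divisible, with Lévy density at least
$$\sum_{j=1}^2\frac{e^{-|x|/\sigma_j}}{2|x|}\ge \frac{e^{-|x|/\sigma}}{|x|}.$$
The right side is the Lévy density of the Laplace law $(2\sigma)^{-1}e^{-|x|/\sigma}dx$. That law is therefore a convolution factor of the conditional law of $\mathcal L$. So the logarithm of the conditional density is $\sigma^{-1}$-Lipschitz, and we take $\kappa_0=1/\sigma$. ∎

By dilation,
$$P_t\phi(xe^Z)\le e^{\kappa_0\|Z\|/t}P_t\phi(x)\qquad(\phi\ge0).\tag{7}$$

Put $\kappa=4\kappa_0$. Let $\mathcal K$ be the class of Borel $f:G\to[0,1]$ such that $f(xe^Z)\le e^{\kappa\|Z\|}f(x)$ for all $x\in G$ and $Z\in\mathfrak z$. It is preserved by $P_t$, $P_t^0$ and $P_t^1$, and its members satisfy
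$$|f(xe^Z)-f(x)|\le\kappa\|Z\|\min\big(1,e^{\kappa\|Z\|}f(x)\big).\tag{8}$$
By (6), for $f\in\mathcal K$,
$$P_1f\le C_KT^nf+e^{-Kn},\qquad T^nf\le C_KP_1f+e^{-Kn}.\tag{9}$$

Let $\Lambda\phi(x)$ be the average of $\phi(xe^Z)$ against the probability density proportional to $e^{-\kappa\|Z\|}$ on $\mathfrak z$. If $0\le\phi\le1$, then $\Lambda\phi\in\mathcal K$, and Lemma 2 gives
$$c\,\nu(\phi)\le\nu(\Lambda\phi)\le C\nu(\phi)\qquad(\nu=\mu,\ m).\tag{10}$$
Combining (9) and (10), for every Borel $0\le\phi\le1$,
$$\mu(\phi)\le C_K\big(m(\phi)+e^{-Kn}\big),\qquad m(\phi)\le C_K\big(\mu(\phi)+e^{-Kn}\big).\tag{11}$$

## 4. The reverse inequalities

Put $I(a)=a\sqrt{\log(e/a)}$, with $I(0)=0$.

**Proposition 3.** *For Borel $0\le\phi\le1$, we have $|\nabla P_t\phi|\le Ct^{-1/2}I(P_t\phi)$.*

*Proof.* By dilation take $t=2$, and put $f=P_1\phi\in\mathcal K$. It suffices to prove, for all $n\ge1$ and all unit $X\in H_0\cup H_1$, that
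$$|XP_1f|\le C\sqrt n\,\mathcal N,\qquad\text{where }\mathcal N:=P_1f+e^{-n}.\tag{12}$$
Indeed, at each point we can then choose $n=\lceil\log(e/P_1f)\rceil$.

*Step 1: $X\in H_1$.* Since $\operatorname{Ad}_{g_t}X=X+[B_t,X]$, we have
$$e^{\varepsilon X}g_1(B)=g_1(B+\varepsilon tX)\,e^{\varepsilon Z},\qquad Z=\int_0^1[X,B_t]\,dt.$$
The variable $Z$ is unchanged by this shift of $B$. The Cameron–Martin theorem gives
$$P_1f(xe^{\varepsilon X})=\mathbb E\big[f(xg_1e^{\varepsilon Z})\,e^{\varepsilon\langle X,B_1\rangle-\varepsilon^2/2}\big].$$
Hence $|XP_1f(x)|\le\mathbb E[f(xg_1)\Xi]$, where $\Xi=|\langle X,B_1\rangle|+\kappa\|Z\|$. By Lemma 1, $\mathbb Ee^{c\Xi^2}\le C$. Splitting the expectation at $\Xi=C\sqrt n$ proves (12) in this case.

*Step 2: deleting time.* We claim that
$$P^0_s\mathcal N\le C\mathcal N\qquad(s=2^{-j}\tau,\ j\ge0).\tag{13}$$
For $1\le i\le n$, let
$$\xi_i=(k_0y_1)\cdots(k_{i-2}y_{i-1})\,(k_{i-1}k_i\,y_i)\,(k_{i+1}y_{i+1})\cdots(k_ny_n).$$
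Then $P^0_\tau T^nf(x)=\mathbb Ef(x\xi_1)$. Since $k_{i-1}k_i$ has density $q_{2\tau}$, we also have
$$T^nf(x)=\mathbb E\Big[\frac1n\sum_{i=1}^nf(x\xi_i)\,\frac{q_\tau}{q_{2\tau}}(k_{i-1}k_i)\Big].$$

By (3), $\xi_i$ differs from $\xi_1$ by a factor $e^Z$ with $\|Z\|\le\sum_j|k_j||y_j|_*$. Outside the event in (6) with $K=1$, we therefore have $f(x\xi_i)\ge cf(x\xi_1)$. There, by (1) and Jensen's inequality, we also have
$$\frac1n\sum_i\frac{q_\tau}{q_{2\tau}}(k_{i-1}k_i)\ge c\exp\Big(-C\sum_i|k_{i-1}k_i|^2\Big)\ge c.$$
Thus $P^0_\tau T^nf\le CT^nf+e^{-n}$. By (2), $P_s^0T^nf\le CP^0_\tau T^nf$ for the stated values of $s$. Now (9) gives (13).

*Step 3: $X\in H_0$.* For $s=2^{-j}\tau$, put $u_s=P^0_sP^1_sP_{1-s}f$. By (4), (5) and (8),
$$u_s\le C\mathcal N,\qquad |u_s-P_1f|\le Cs.$$
By (2) and (13), $|Xu_\tau|\le C\sqrt n\,P^0_\tau u_\tau\le C\sqrt n\,\mathcal N$.

For $2s\le\tau$, put $f'=P_{1-2s}f$. Then $u_s-u_{2s}=P^0_sv$, where
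$$v(x)=(P^1_sP_s-P_s^0P^1_{2s})f'(x)=\mathbb E\big[f'(xky'ye^Z)-f'(xky'y)\big].$$
Here $(k,y,S)=(k(s),y(s),S(s))$, the variable $y'$ is an independent copy of $y$, and $Z=S+[\bar y',\bar k]$.

By (5), $\mathbb Ee^{c\|Z\|/s}\le C$. Split at $\|Z\|=Csn$, and use (8) and $sn\le1$. This gives
$$|v|\le Csn\,\big(P_s^0P^1_{2s}f'+e^{-n}\big).$$
By (2) and (13),
$$|X(u_s-u_{2s})|\le Cn\sqrt s\,\big(P^0_su_{2s}+e^{-n}\big)\le Cn\sqrt s\,\mathcal N.$$
Summing over dyadic $s$ gives $|Xu_s|\le C\sqrt n\,\mathcal N$, uniformly in $s$. Integrate along the flow of $X$ and let $s\to0$ to obtain (12). ∎

**Proof of (A3) and (A4).** Let $X\in H$ be a unit vector, let $\hat X$ be its right-invariant field, and put $\psi=-\hat Xp/p$. Then $XP_1\phi(o)=\mu(\phi\psi)$ and $\mu(\psi)=0$.

Apply Proposition 3 to the indicators of $\{\pm\psi>s\}$. This gives $\mu(\pm\psi>s)\le e^{1-cs^2}$, and so
$$\mu(e^{\lambda\psi})\le e^{C\lambda^2}\qquad(\lambda\in\mathbb R).\tag{14}$$
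For $\lambda>0$, the entropy inequality now yields $|\mu(f\psi)|\le\lambda^{-1}\operatorname{Ent}_\mu(f)+C\lambda\mu(f)$. Optimizing in $\lambda$ proves (A3).

The passage to (A4) is Wang's argument [W], as used in [BGM]. We may assume $\inf f>0$. Let $(x_s)_{0\le s\le1}$ be a geodesic from $x$ to $y$, and put $\theta=1+(r-1)s$. Let $\mathcal H$ be the entropy of $f^\theta$ under $P_t(x_s,\cdot)$, divided by its mean. By (A3),
$$\frac d{ds}\Big(\frac r\theta\log P_tf^\theta(x_s)\Big)\ge\frac{r(r-1)}{\theta^2}\mathcal H-\frac{r\rho(x,y)}\theta\sqrt{\frac{C\mathcal H}t}\ge-\frac{Cr\rho(x,y)^2}{4(r-1)t}.$$
Integrating in $s$ proves (A4). ∎

By (14), by duality in (A4), and by inversion symmetry, for unit $X\in H$ and $k\in F$,
$$\|\hat Xp/p\|_{L^2(\mu)}+\|Xp/p\|_{L^2(\mu)}\le C,\qquad\|p(\cdot\,k)/p\|_{L^4(\mu)}\le e^{C|k|^2}.\tag{15}$$

## 5. A lower bound for perimeter

**Lemma 4.** *If $f\in\mathcal A$ and $0\le f\le1$, then $\operatorname{Var}_{\mu_t}(f)^2\le C\sqrt t\,\mu_t(|\nabla f|)$.*

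*Proof.* Take $t=1$ and put $\varepsilon=\mu(|\nabla f|)$. Let $(l_s)_{0\le s\le|k|}$ be a unit-speed geodesic in $F$ from the identity to $k$. Put $M(x)=\sup_sp(x)/p(xl_s)$. Differentiating in $s$, changing variables and using (15), we get
$$\mu(M)\le1+\int_0^{|k|}\!\!\int\frac{p(xl_s^{-1})^2}{p(x)^2}\,|\dot l_s\log p|(x)\,d\mu(x)\,ds\le Ce^{C|k|^2},$$
where $\dot l_s\in H_0$ is the control of the geodesic. Also,
$$\int|f(xk)-f(x)|\,M(x)^{-1}d\mu(x)\le\int_0^{|k|}\!\!\int|\nabla f|(xl_s)\,p(xl_s)\,dx\,ds=|k|\varepsilon.$$
Since $0\le f\le1$, Cauchy–Schwarz gives $\int|f(xk)-f(x)|\,d\mu\le C\sqrt\varepsilon\,e^{C|k|^2}$.

Fix $s=s(N)$ small, and put
$$D(x)=\mathbb E|f(xk(2s))-f(x)|,\qquad\tilde f=P^0_sf.$$
By (5), $\mu(D^2)\le\mu(D)\le C\sqrt\varepsilon$. Apply (2) to $f-f(x)$. For a fixed norm on $\mathfrak f$, this gives
$$|f-\tilde f|\le CD,\qquad|Y\tilde f|\le C|Y|D\quad(Y\in\mathfrak f).$$

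Let $X=X^0+X^1\in H_0\oplus H_1$ be a unit vector. Consider the divergence-free polynomial vector field $\mathcal V=\hat X-X^1$. At the point $g_1$, it equals the left-invariant field of
$$\operatorname{Ad}_{g_1^{-1}}X-X^1=\operatorname{Ad}_{k(1)^{-1}}X^0-[B^1_1,X^0]+[X^1,B_1].$$
Since $Z_l=[U_l,U_l']$ with $U_l,U'_l\in H_0$, this is the image of a random $Y\in\mathfrak f$ with $\mathbb E|Y|^2\le C$. Integration by parts gives
$$XP_1f(o)=\mu(X^1f)-\int(f-\tilde f)\,\mathcal Vp\,dx+\mu(\mathcal V\tilde f).$$
By (15) and Cauchy–Schwarz, its absolute value is at most $\varepsilon+C\varepsilon^{1/4}$. By Proposition 3 it is also at most $C$. Hence $|\nabla P_1f(o)|\le C\varepsilon^{1/4}$.

Translation and dilation give $|\nabla P_tf|^2\le Ct^{-3/4}(P_t|\nabla f|)^{1/2}$. Finally, by Jensen's inequality,
$$\operatorname{Var}_\mu f=\int_0^1\mu_{1-t}(|\nabla P_tf|^2)\,dt\le C\sqrt\varepsilon.\qquad∎$$

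For a Borel set $A$, define
$$\operatorname{Per}_t(A)=\inf\liminf_j\mu_t(|\nabla f_j|),$$
where the infimum is over sequences $f_j\in\mathcal A$ with $0\le f_j\le1$ and $f_j\to1_A$ almost everywhere.

**Corollary 5.** *If $0<s\le t$ and $w=P_s1_A$, then $\operatorname{Per}_t(A)\ge cs^{-1/2}\mu_{t-s}(w-w^2)$.*

*Proof.* The continuous martingale $\mathbb P(g_t\in A\mid\mathcal F_r)$ ends in $\{0,1\}$. Let $\sigma$ be the first time $r\ge t-s$ at which it equals $1/2$. Optional stopping gives
$$\mathbb P(\sigma<t)=2\mu_{t-s}(\min(w,1-w)).$$
On $\{\sigma<t\}$, the strong Markov property and Lemma 4 give
$$\mathbb E\big[|\nabla f_j|(g_t)\mid\mathcal F_\sigma\big]\ge cs^{-1/2}\operatorname{Var}(f_j(g_t)\mid\mathcal F_\sigma)^2.$$
On this event the conditional variance tends to $1/4$. Apply Fatou's lemma. ∎

## 6. Small sets

The next proposition says that membership of a very small set cannot be decided long before the final time.

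By (A4) with $r=2$ and by (5), we can fix $\Theta=\Theta(N)\ge1$ so large that every function $w=P_{\Theta\tau}1_A$ satisfies
$$P^0_\tau(w^2)\le w\;\mathbb Ee^{C|k(\tau)|^2/\Theta\tau}\le Cw.\tag{16}$$

**Proposition 6.** *There are $n_0$ and $C_1\ge1$, depending only on $N$, with the following property. Let $n\ge n_0$, let $A$ have positive measure, and put $w=P_{\Theta\tau}1_A$. If $m(w^2)\ge\frac12m(w)$, then $m(w)\ge e^{-C_1n}$.*

*Proof.* Put $f=\Lambda(w^2)$. This is a positive smooth member of $\mathcal K$. By (10) and the hypothesis, $m(f)$, $m(w)$ and $m(\Lambda w)$ are comparable. So it suffices to show that $\log(1/m(f))\le Cn$.

*Step 0: properties of $f$.* Proposition 3 gives $|\nabla w|^2\le Cnw$. Hence $|\nabla f|^2/f\le4\Lambda|\nabla w|^2\le Cn\Lambda w$. Together with (16), this yields
$$m(P^0_\tau f)\le Cm(f),\qquad m(|\nabla f|^2/f)\le Cn\,m(f),\qquad|\nabla f|\le C\sqrt n.\tag{17}$$

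By (7), the function $\theta_x(Z)=w(xe^Z)e^{-\kappa\|Z\|/2}$ has a $Cn$-Lipschitz logarithm. Therefore $\sup\theta_x\le Cn^N\int\theta_x$, and
$$f(x)\le C\int\theta_x^2\le Cn^N\Big(\int\theta_x\Big)^2.$$
Since $\kappa/2=2\kappa_0$, Lemma 2 gives
$$m(\sqrt f)\le Cn^{N/2}m(w)\le Cn^{N/2}m(f).\tag{18}$$

Let $\Phi=f(\xi)$, and let $\mathbb E^*$ be expectation under $\Phi\,d\mathbb P/m(f)$. By (18) and Jensen's inequality,
$$\mathbb E^*\log(1/\Phi)\le2\log\mathbb E^*\Phi^{-1/2}\le C\log(en).\tag{19}$$

Let $\mathcal Y_t$ be the filtration of $B^1$, and put $R_t=\mathbb E[\Phi\mid\mathcal Y_t]/m(f)$. Define the finite nonnegative numbers
$$\alpha_i=n\,\mathbb E^*|k_i|^2,\qquad\beta_i=\mathbb E^*\log\frac{R_{i\tau}}{R_{(i-1)\tau}},\qquad\Sigma_i=\sum_{j=i}^n(\alpha_j+\beta_j).$$
Suppose that $\Xi\ge0$ is a function of the increments of $B^1$ on $[s,t]$, with $\mathbb Ee^{c\Xi}\le C$. The conditional entropy inequality gives
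$$\mathbb E^*[\Xi\mid\mathcal Y_s]\le C+C\,\mathbb E^*[\log(R_t/R_s)\mid\mathcal Y_s].\tag{20}$$
In particular,
$$n\,\mathbb E^*|y_i|_*^2\le C(1+\beta_i).\tag{21}$$

*Step 1: inserting time gives $\alpha_i\le C+C\tau\Sigma_i$.* We have $m(P_\tau^0f)=\mathbb Ef(\xi k_{n+1})$. Relabel the identically distributed variables $(k_i,\dots,k_{n+1})$ as $(l,k_i,\dots,k_n)$. Then substitute $l^{-1}k_i$ for $k_i$. This gives
$$m(P^0_\tau f)=\mathbb E\int_Ff\big(k_1y_1\cdots k_{i-1}y_{i-1}\,(ly_il^{-1})\,k_i\,y_{i+1}k_{i+1}\cdots y_nk_n\big)\frac{q_\tau(l)\,q_\tau(l^{-1}k_i)}{q_\tau(k_i)}\,dl.$$
By (3), the argument of $f$ is $\xi e^Z$, where
$$\|Z\|\le|l||y_i|_*+\sum_{j\ge i}|k_j||y_j|_*.$$

Restrict $l$ to the ball of radius $\sqrt\tau$ about the midpoint of a geodesic from the identity to $k_i$. There $|l|$ and $|l^{-1}k_i|$ are at most $|k_i|/2+\sqrt\tau$. By (1) with $\varepsilon=1/10$, the ratio of kernels is at least $c\tau^{-Q/2}e^{n|k_i|^2/8}$. So (17) and $f\in\mathcal K$ imply
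$$\mathbb E^*\exp\Big(\frac n8|k_i|^2-C\sum_{j\ge i}\big(|k_j|^2+|y_j|_*^2\big)\Big)\le C.$$
Jensen's inequality and (21) prove the claim.

*Step 2: $\beta_i\le C+C\tau\Sigma_i$.* As in [CHL], the Clark–Ocone and Itô formulas give $dR_t=R_t\langle u_t,dB_t^1\rangle$, with
$$u_t=\mathbb E^*[D_t\Phi/\Phi\mid\mathcal Y_t],\qquad\beta_i=\frac12\int_{(i-1)\tau}^{i\tau}\mathbb E^*|u_t|^2\,dt.$$
Here $D$ is the Malliavin derivative with respect to $B^1$.

Let $t$ lie in the $i$-th block, and let $X\in H_1$ be a unit vector. Inserting $e^{\varepsilon X}$ at time $t$ and commuting it to the right end of $\xi$ gives
$$\langle D_t\Phi,X\rangle=\Big(X+[X,B^1_1-B^1_t]+\sum_{j>i}[X,\bar k_j]\Big)f(\xi).$$
We have $|Zf|\le\kappa\|Z\|f$ for $Z\in\mathfrak z$. Apply (20) to $\Xi=\|[X,B_1^1-B^1_t]\|^2$, and use Lemma 1 and Cauchy–Schwarz. We obtain
$$\langle u_t,X\rangle^2\le C\,\mathbb E^*\Big[|\nabla\log f|^2(\xi)+1+\log\frac{R_1}{R_t}+n\sum_{j>i}|k_j|^2\ \Big|\ \mathcal Y_t\Big].$$
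The right side does not depend on $X$, so it bounds $|u_t|^2$ with no dimensional factor. By (17), $\mathbb E^*|u_t|^2\le C(n+\Sigma_i)$, which proves the claim.

For $n\ge n_0$, the term $j=i$ in $\Sigma_i$ can be absorbed. Steps 1 and 2 then give $\alpha_i+\beta_i\le C+C\tau\Sigma_{i+1}$, with $\Sigma_{n+1}=0$. The discrete Gronwall lemma yields
$$\Sigma_1\le Cn.\tag{22}$$

*Step 3: chaining with $B^1$ frozen.* Fix a realization of all $k_i$ and $y_i$. In
$$\mathbb E[\Phi\mid\mathcal Y_1]=\int_{F^n} f(k_1'y_1\cdots k_n'y_n)\prod_iq_\tau(k'_i)\,dk_i',$$
substitute $k_i'=l_{i-1}^{-1}k_il_i$, with $l_0$ the identity. This substitution preserves Haar measure on $F^n$. By (3), the argument of $f$ becomes $\xi l_ne^Z$, with $\|Z\|\le\sum_i|l_i||y_i|_*$.

Restrict to $|l_i|\le\sqrt\tau$ for $i<n$ and to $|l_n|\le c\Phi\sqrt\tau$. By (17), $f(\xi l_n)\ge\Phi/2$ there. By (1),
$$\mathbb E[\Phi\mid\mathcal Y_1]\ge\Phi^{1+Q}\exp\Big(-Cn-Cn\sum_{i=1}^n\big(|k_i|^2+|y_i|_*^2\big)\Big).$$
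Take logarithms and use (19), (21) and (22). We conclude that
$$\log\frac1{m(f)}=\sum_i\beta_i-\mathbb E^*\log\mathbb E[\Phi\mid\mathcal Y_1]\le Cn.\qquad∎$$

## 7. Isoperimetry, and the proof of (A1) and (A2)

**Proposition 7.** *For Borel $A$ and $a=\min(\mu(A),1-\mu(A))$, we have $\operatorname{Per}_1(A)\ge cI(a)$.*

*Proof.* By complementation we may assume $0<a=\mu(A)\le1/2$. Corollary 5 with $s=t=1$ gives $\operatorname{Per}_1(A)\ge ca$. It remains to treat $a\le a_0$, for a small constant $a_0=a_0(N)$.

Let $n=\lfloor\log(1/a)/(2C_1)\rfloor$, so that $e^{-4C_1n}\le a\le e^{-2C_1n}$. Put $t=1+\Theta\tau$, let $A'$ be the dilate of $A$ by $\sqrt t$, and set $w=P_{\Theta\tau}1_{A'}$. Then $\mu(w)=\mu_t(A')=a$.

Use (11) with $K=5C_1$. For small $a_0$,
$$m(w)\le C(a+e^{-Kn})<e^{-C_1n}.$$
Proposition 6 therefore forces $m(w)\le2m(w-w^2)$. Two more applications of (11) give
$$a\le C\big(m(w)+e^{-Kn}\big)\le C\big(\mu(w-w^2)+e^{-Kn}\big).$$
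Since $e^{-Kn}\le ae^{-C_1n}$, it follows that $\mu(w-w^2)\ge ca$ for small $a_0$. By Corollary 5,
$$\operatorname{Per}_1(A)=\sqrt t\operatorname{Per}_t(A')\ge c\sqrt n\,a\ge cI(a).\qquad∎$$

Apply Proposition 3 to $A$ and to its complement. With Proposition 7, this gives
$$|\nabla P_11_A(o)|\le C\operatorname{Per}_1(A).$$

Let $f\in\mathcal A$. Choose smooth nondecreasing functions $\chi_j$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/j,\infty)$. By the layer-cake formula and Fatou's lemma,
$$|\nabla P_1f(o)|\le\int_{\mathbb R}|\nabla P_11_{\{f>r\}}(o)|\,dr\le C\liminf_j\int_{\mathbb R}\mu\big(\chi_j'(f-r)|\nabla f|\big)\,dr=C\mu(|\nabla f|).$$
Translation and dilation give (A1).

For $h=f^2+\varepsilon$, (A1) and Cauchy–Schwarz give
$$\operatorname{Ent}_{\mu_t}(h)=\frac12\int_0^t\mu_s\Big(\frac{|\nabla P_{t-s}h|^2}{P_{t-s}h}\Big)ds\le Ct\,\mu_t\Big(\frac{|\nabla h|^2}h\Big)\le4Ct\,\mu_t(|\nabla f|^2).$$
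Letting $\varepsilon\to0$ proves (A2) and completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

*Approximation.* The algebraic part of Lemma 1 gives a closed subspace $H_1\subset H$ of finite codimension such that $[H_1,\mathfrak v]=0$ and $[H_1,H]$ is central. Choose an orthonormal basis $(e_i)$ of $H$ that begins with a basis of $H_0=H_1^\perp$.

For large $n$, the vectors $e_1,\dots,e_n$ generate $G^{(n)}=\operatorname{span}(e_1,\dots,e_n)\oplus\mathfrak v$. Theorem A applies to all these groups with the same constant. By (4), their Brownian motions are
$$g_t^{(n)}=k(t)\exp\Big(B^{1,n}_t+\frac12\int_0^t[B^{1,n},dB^{1,n}]+\int_0^t[B^{1,n},dB^0]\Big),$$
where $B^{1,n}$ is the truncated expansion of $B^1$. The same formula with $B^1$ gives $g_t$.

We have $B_t^{1,n}\to B^1_t$ in $L^r(\mathbb P;W)$ for all $r<\infty$. For a Euclidean norm on $\mathfrak v$,
$$\sum_{i,j}|[e_i,e_j]|^2=\iint|[w,w']|^2\,d\gamma(w)\,d\gamma(w')<\infty.$$
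So the stochastic integrals converge in $L^2$. They lie in the second Wiener chaos, and hence converge in every $L^r$. Thus $g_t^{(n)}\to g_t$ in every $L^r$. In particular, $\nu_t$ is invariant under inversion.

*(a)* Each $h\in H\oplus\mathfrak v$ is a product of an element of $H$ and an element of $\mathfrak v$. So $\rho(h)<\infty$ by Chow's theorem in $G^{(n)}$.

Project a control for $h$ onto $\operatorname{span}(e_1,\dots,e_n)$. Its norm does not increase, and the resulting endpoints converge to $h$. Apply (A4) with the conjugate exponent $r'$ and pass to the limit. For bounded continuous $f\ge0$, we get
$$\int f(hg)\,d\nu_t(g)\le\|f\|_{L^{r'}(\nu_t)}\exp\big(C(r-1)\rho(h)^2/t\big).$$
Duality gives absolute continuity and the bound on $J_h$. Using $h^{-1}$ gives equivalence, and inversion handles right translates. If $h\notin H\oplus\mathfrak v$, the $W$-marginals are already singular by the classical Cameron–Martin theorem.

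*(b)* For each $g$, the map $v\mapsto gv$ sends $\mathfrak v$ onto the fibre of $G\to W$ through $g$. By nilpotency it is triangular with unit Jacobian. Hence
$$\int_{\mathfrak v}\nu_t(Av^{-1})\,dv=(\operatorname{Law}(B_t)\otimes\operatorname{Leb})(A).$$
By (a), the left side vanishes exactly when $\nu_t(A)=0$.

*(c)* For the stated functions, $\nabla f:G\to H$ is continuous and grows at most polynomially. A cutoff extends (A1) and (A2) to $f|_{G^{(n)}}$. For $X\in H$ we have
$$XP_tf(o)=\mathbb E\big[(\operatorname{Ad}_{g_t^{-1}}X)f(g_t)\big],$$
and likewise on $G^{(n)}$. Convergence in every $L^r$ now lets us pass to the limit in both inequalities at $o$. The same argument applies to $f(x\,\cdot)$, whose derivative grows polynomially, and gives (A1) at every $x$. ∎

## 9. The dependence on $N$ is necessary

On $\mathbb R^{2N+1}$, take
$$X_0=\partial_{x_0},\qquad X_j=\partial_{x_j}+x_0\partial_{z_j}\quad(1\le j\le N).$$
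These fields define a step-two Carnot group with $N$-dimensional commutator. Under $\mu$, the $x_j$ are the endpoints of independent Brownian motions $\omega_j$, and $z_j=\int_0^1\omega_0\,d\omega_j$. Let
$$f=x_0+\frac1N\sum_{j=1}^N\big(2z_jx_j-x_0x_j^2\big).$$
Then $X_0f=1-\frac1N\sum_jx_j^2$ and $X_jf=2z_j/N$. Since $\mu(z_j^2)=1/2$, we get $\mu(|\nabla f|^2)=4/N$. Since $\mu(z_jx_jx_0)=1/2$, we get $\mu(fx_0)=1$, and so $\operatorname{Var}_\mu f\ge1$.

After a cutoff, this shows that the Poincaré constant is at least $N/4$. The best constants in (A1) and (A2) are therefore at least $\sqrt N/2$ and $N/2$ respectively.

## References

- [BBBC] D. Bakry, F. Baudoin, M. Bonnefont, D. Chafaï, *On gradient bounds for the heat kernel on the Heisenberg group*, arXiv:0710.3139.
- [BGM] F. Baudoin, M. Gordina, T. Melcher, *Quasi-invariance for heat kernel measures on sub-Riemannian infinite-dimensional Heisenberg groups*, Trans. Amer. Math. Soc. 365 (2013), 4313–4350.
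- [BGS] F. Baudoin, M. Gordina, R. Sarkar, *Dimension-independent functional inequalities by tensorization and projection arguments*, arXiv:2403.18799.
- [BY] F. Baudoin, G. Yang, *Li–Yau inequalities on Dirichlet spaces*, arXiv:2612.09973.
- [CHL] M. Capitaine, E. Hsu, M. Ledoux, *Martingale representation and a simple proof of logarithmic Sobolev inequalities on path spaces*, Electron. Commun. Probab. 2 (1997).
- [DEM] B. Driver, N. Eldredge, T. Melcher, *Hypoelliptic heat kernels on infinite-dimensional Heisenberg groups*, arXiv:1310.8010.
- [DG] B. Driver, M. Gordina, *Heat kernel analysis on infinite-dimensional Heisenberg groups*, J. Funct. Anal. 255 (2008), 2395–2461.
- [DM] D. Dobbs, T. Melcher, *Smoothness of heat kernel measures on infinite-dimensional Heisenberg-like groups*, arXiv:1209.5112.
- [E] N. Eldredge, *Gradient estimates for the subelliptic heat kernel on H-type groups*, J. Funct. Anal. 258 (2010).
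- [EGLL] N. Eldredge, M. Gordina, E. Le Donne, S. Li, *Notions of null sets in infinite-dimensional Carnot groups*, arXiv:2304.14524.
- [GL] M. Gordina, L. Luo, *Logarithmic Sobolev inequalities on non-isotropic Heisenberg groups*, arXiv:2105.03163.
- [L] H.-Q. Li, *Estimation optimale du gradient du semi-groupe de la chaleur sur le groupe de Heisenberg*, J. Funct. Anal. 236 (2006).
- [LMZ] H.-Q. Li, S.-C. Mao, Y. Zhang, *Heat kernel asymptotics on the free step-two Carnot group with 3 generators*, arXiv:2312.15168.
- [M] T. Melcher, *Heat kernel analysis on semi-infinite Lie groups*, arXiv:0902.2500.
- [MP] T. Melcher (with D. Phillips), *Infinite-dimensional diffusions under Hörmander's condition*, lecture, Chapel Hill, August 2024.
- [MZ] S.-C. Mao, Y. Zhang, *On gradient estimates of the heat semigroups on step-two Carnot groups*, arXiv:2405.08605.
- [V] N. Varopoulos, *Small time Gaussian estimates of heat diffusion kernels II*, J. Funct. Anal. 93 (1990).
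- [VSC] N. Varopoulos, L. Saloff-Coste, T. Coulhon, *Analysis and Geometry on Groups*, Cambridge University Press, 1992.
- [W] F.-Y. Wang, *Logarithmic Sobolev inequalities on noncompact Riemannian manifolds*, Probab. Theory Related Fields 109 (1997).
- [Z] Y. Zhang, *A note on gradient estimates for the heat semigroup on nonisotropic Heisenberg groups*, arXiv:2109.12590.
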